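# A short proof of the product structure of entropy for smooth $\mathbb Z^d$-actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the product formula for entropy and the coarse Abramov–Rokhlin formula of Brown, Rodriguez Hertz and Wang, in their original generality. The proof uses no Ledrappier–Young formula, no dimension theory and no holonomies. It also extends the product formula to every partition at finite Rokhlin distance from its translates.

## 1. Results

Let $\alpha$ be an ergodic measure-preserving $\mathbb Z^d$-action on a $k$-dimensional manifold $(M,\mu)$, satisfying the standing hypotheses of [BRHW], which are recalled in §2. They hold for $C^{1+\beta}$ actions on compact manifolds, and they also allow noncompactness and singularities. The individual maps $\alpha^n$ need not be ergodic.

We represent coarse Lyapunov exponents by linear functionals $\chi$ of norm one. The coarse Lyapunov foliation is $W^\chi$. It is the foliation by points if no Lyapunov exponent is a positive multiple of $\chi$.

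**Theorem A** ([BRHW, Theorem 13.1, Corollary 13.2]). *Let $\mathcal F$ be an invariant $C^{1+\beta}$-tame measurable foliation and $\eta$ an invariant measurable partition. For every $n\in\mathbb Z^d$,*
$$h_\mu(\alpha^n\mid\mathcal F\vee\eta)=\sum_{\chi(n)>0}h_\mu(\alpha^n\mid\mathcal F\vee W^\chi\vee\eta),\qquad h_\mu(\alpha^n)=\sum_{\chi(n)>0}h_\mu(\alpha^n\mid W^\chi).$$

**Theorem B** ([BRHW, Theorems 13.5, 13.6]). *Let $(\hat M,\hat\mu,\hat\alpha)$ satisfy the same hypotheses and be a measurable factor of $(M,\mu,\alpha)$. Let $\mathcal A$ be the partition into fibres. For every $\chi$ and every $n$ with $\chi(n)>0$,*
$$h_\mu(\alpha^n\mid W^\chi)=h_{\hat\mu}(\hat\alpha^n\mid\hat W^\chi)+h_\mu(\alpha^n\mid W^\chi\vee\mathcal A).$$
*In particular, every coarse exponent carrying entropy for $\hat\alpha$ is a coarse exponent of $\alpha$.*

### Previous work

Hu [Hu] proved subadditivity of entropy for commuting $C^2$ diffeomorphisms, and additivity within Weyl chambers. For algebraic versions of Theorems A and B, see [EK, EL, EW].

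To my knowledge, the only proof of the general theorems is that of [BRHW]. It first develops a relative version of Ledrappier–Young theory [LY], including local entropies, transverse metrics and exact dimensionality. This uses Brown's theorem on Lipschitz holonomies [Br]. It then tracks transverse dimensions as the ordering of the exponents changes.

Tong [T] recently simplified the transverse entropy estimate for a single diffeomorphism by conditioning on fine transverse cells. His argument uses fake foliations and Hölder holonomies.

### What is new

The proof has three steps.

1. **One inequality.** Conditioning on the unstable foliation with exponents greater than $b$ loses at most $kb$ entropy (Proposition 3). As in [T], we condition on exponentially small cells. Here the cells are arbitrary sets of small diameter, and a discrete maximum principle replaces the transverse geometry.
2. **Linearity.** Entropy along an expanded foliation equals an index $H(\alpha^{-n}\xi\mid\xi)-H(\xi\mid\alpha^{-n}\xi)$, which is additive in $n$.
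3. **Induction.** The defect in the product formula is linear on a cone. By step 1 and induction it vanishes on the boundary of that cone, and so it is zero.

This gives a more general result, from which Theorem B follows quickly. Call a measurable partition $\eta$ *almost invariant* if $H(\alpha^n\eta\mid\eta)<\infty$ for all $n$. Put
$$\bar h(f\mid\eta)=\sup_{R\text{ finite}}\ \limsup_{N\to\infty}\frac1N H\Big(\bigvee_{j=0}^{N-1}f^{-j}R\ \Big|\ \eta\Big).$$
A foliation in the conditioning of $\bar h$ stands for any partition subordinate to it; see Lemma 5.

**Theorem C.** *For every almost invariant $\eta$ there are numbers $c_\chi(\eta)\ge0$ such that*
$$\bar h(\alpha^n\mid\eta)=\sum_\chi c_\chi(\eta)\,\chi(n)^+\quad\text{for all }n,$$
*and $\bar h(\alpha^n\mid W^\chi\vee\eta)=c_\chi(\eta)\chi(n)$ whenever $\chi(n)>0$.*

Besides textbook measure theory and entropy theory, we quote the multiplicative ergodic theorem and the unstable manifold theorem. Both are needed to define the objects in Theorem A, and neither concerns entropy. No entropy result of [BRHW], [LY] or [T] is used. We do not reprove their dimension formulas.

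## 2. The setting

### Hypotheses

A positive measurable function $T$ is *tempered* if $\log T(\alpha^mx)=o(|m|)$ as $m\to\infty$, for a.e. $x$. We discard invariant null sets freely. Manifolds, including leaves, are second countable.

There is an invariant conull set $\Lambda$ inside an open set $U_0\subset M$ that carries a continuous Riemannian metric. For $x\in\Lambda$ there is a $C^1$ chart $\phi_x$ into $U_0$, measurable in $x$, with $\phi_x(0)=x$. It is defined on a ball in $\mathbb R^k$ of tempered radius, and $\|D\phi_x^{\pm1}\|$ have tempered bounds.

For each finite $F\subset\mathbb Z^d$ there is an open set $U\supset\Lambda$ on which the maps $\alpha^m$, $m\in F$, are diffeomorphisms onto their images. On a ball of tempered radius, $\phi_x$ takes values in $U$, and $\phi_{\alpha^mx}^{-1}\alpha^m\phi_x$ is defined with a tempered bound on its $C^{1+\beta}$ norm. Its derivative $A(m,x)$ at $0$ satisfies $\log^+\|A(m,\cdot)\|\in L^{d,1}(\mu)$.

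**Multiplicative ergodic theorem** ([BP], with the uniformity in $m$ from [Bj]). *There are finitely many linear functionals $\lambda$ and a measurable equivariant splitting $\mathbb R^k=\bigoplus E_\lambda(x)$ with tempered angles, such that*
$$\log|A(m,x)v|=\lambda(m)+o(|m|)$$
*uniformly over unit vectors $v\in E_\lambda(x)$.*

We write $v_\lambda$ for the components of a vector $v$.

### Foliations and their entropy

*Foliation* will always mean invariant $C^{1+\beta}$-tame measurable foliation. Thus the leaves $\mathcal F(x)$ are injectively immersed manifolds that partition a conull set, and the following hold.

- For $m\in F$, the map $\alpha^m$ sends $\mathcal F(x)\cap U$ diffeomorphically onto an open subset of $\mathcal F(\alpha^mx)$.
- In the chart $\phi_x$, a neighbourhood of $x$ in its leaf is a graph over a ball of tempered radius in its tangent space. The graph depends measurably on $x$ and has a tempered $C^{1+\beta}$ bound.

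In [BRHW], tameness is phrased with bounds satisfying $T(\alpha^mx)\le e^{\epsilon|m|}T(x)$. Such bounds are tempered: apply Birkhoff's theorem along rational rays, and interpolate using the inequality.

The tangent space of $\mathcal F$ is the sum of its intersections with the $E_\lambda$. The $\lambda$ that occur are the *exponents of $\mathcal F$*. Put
$$C(\mathcal F)=\{a\in\mathbb R^d:\lambda(a)>0\text{ for every exponent }\lambda\text{ of }\mathcal F\}.$$
Neighbourhoods and components in a leaf refer to the leaf topology.

A measurable partition $\zeta$ is *subordinate* to $\mathcal F$ if $\zeta(x)$ is a neighbourhood of $x$ in $\mathcal F(x)$ for a.e. $x$, and is precompact in the leaf for a set of $x$ of positive measure. Write $\zeta\le\omega$ if $\omega$ refines $\zeta$. Call $\omega$ *increasing* for $f$ if $\omega\le f^{-1}\omega$. The entropy in Theorems A and B is
$$h_\mu(f\mid\mathcal F\vee\eta)=\sup H(f^{-1}\omega\mid\omega),\tag{1}$$
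where $\omega$ ranges over increasing partitions that refine $\zeta\vee\eta$ for some $\zeta$ subordinate to $\mathcal F$.

### Lyapunov norms

We include the standard construction.

**Lemma 1.** *Fix a finite set $F\subset\mathbb Z^d$, finitely many foliations and $\epsilon>0$. There are norms $\|v\|_x=\max_\lambda\|v_\lambda\|_x$ and numbers $\ell(x)\ge1$, measurable in $x$, with the following properties. Put $\rho_x(\phi_xv)=\|v\|_x$, and $\rho_x=\infty$ outside the image of $\phi_x$.*

- **(C1)** *$\operatorname{dist}(x,y)\le\rho_x(y)$. Also $\rho_x(y)\le\ell(x)\operatorname{dist}(x,y)$ whenever the right side is at most $1$.*
- **(C2)** *If $m\in F$ and $\|v\|_x\le1$, then $\phi_xv\in U$ and $\alpha^m\phi_xv=\phi_{\alpha^mx}v'$, where for every $\lambda$*
$$\big|\,\|v'_\lambda\|_{\alpha^mx}-e^{\lambda(m)}\|v_\lambda\|_x\big|\le\epsilon\|v\|_x.$$
- **(C3)** *For each of the given foliations $\mathcal F$, the component $\mathcal F_{\rm loc}(x)$ of $x$ in $\mathcal F(x)\cap\{\rho_x\le1\}$ is compact. Its points $\phi_xv$ satisfy $\|v_\lambda\|_x\le\epsilon\|v\|_x$ whenever $\lambda$ is not an exponent of $\mathcal F$.*

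*Proof.* Put
$$|v|'_x=\max_\lambda\sup_m e^{-\lambda(m)-\epsilon'|m|}|A(m,x)v_\lambda|.$$
The multiplicative ergodic theorem gives $|v|/k\le|v|'_x\le T(x)|v|$ with $T\ge1$ tempered. Enlarge $T$ to dominate all the bounds and reciprocal radii above. Set
$$\Theta(x)=C\sup_m e^{-\epsilon'|m|}T(\alpha^mx)^{2/\beta},\qquad \|v\|_x=\Theta(x)|v|'_x,\qquad \ell=\Theta T^2.$$
On $E_\lambda$, the map $A(m,x)$ multiplies these norms by a factor between $e^{\lambda(m)-2\epsilon'|m|}$ and $e^{\lambda(m)+2\epsilon'|m|}$. Also $|v|\le k\|v\|_x/\Theta(x)$.

Suppose $\|v\|_x\le1$. The nonlinear part of a chart map at $v$ has Euclidean length at most $T(x)|v|^{1+\beta}$. So does the deviation of a local leaf from its tangent space. In the new norms, both are $O(C^{-\beta})\|v\|_x$. All three properties follow by taking $\epsilon'$ small and $C$ large. ∎

Write $[\mathcal F]_x$ for the germ at $x$ of the set $\mathcal F_{\rm loc}(x)$. It does not depend on the choices in Lemma 1. Nested germs of equal dimension coincide.

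### Unstable foliations

Let $f=\alpha^n$, and let $b>0$ differ from every $\lambda(n)$. Put
$$V_\delta(x)=\{y:\operatorname{dist}(f^{-i}x,f^{-i}y)\le\delta e^{-bi}\text{ for all }i\ge0\}.$$

**Unstable manifold theorem.** *For every foliation $\mathcal F$ there is a foliation $\mathcal F^{n,b}$ tangent to $T\mathcal F\cap\bigoplus_{\lambda(n)>b}E_\lambda$. For a.e. $x$ and all small $\delta$, the set $\mathcal F_{\rm loc}(x)\cap V_\delta(x)$ is a neighbourhood of $x$ in $\mathcal F^{n,b}_{\rm loc}(x)$.*

This is the classical Hadamard–Perron–Pesin theorem [FHY, BP], applied to the dynamics along the leaves. It is the construction by which [BRHW, §4] defines the foliations in Theorem A. For $\mathcal F=\{M\}$ we write $W^{n,b}$.

We have $[\mathcal F^{n,b}]_x=[\mathcal F]_x\cap[W^{n,b}]_x$. If $(n',b')$ selects the same exponents as $(n,b)$, take $\mathcal F=W^{n',b'}$ and compare dimensions to get $[W^{n',b'}]_x=[W^{n,b}]_x$. We identify foliations with the same germs; Lemma 5 and equation (8) show that they have the same entropies.

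For $a\in\mathbb R^d$, we can therefore define $\mathcal F^a=\mathcal F^{n,b}$ and $W^a=W^{n,b}$, using any pair with $\{\lambda:\lambda(n)>b\}=\{\lambda:\lambda(a)>0\}$. Such pairs exist. Indeed, since there are finitely many exponents,
$$n_t=ta+O(1)\quad\Longrightarrow\quad W^{n_t,b}=W^a\ \text{ for one fixed }b\text{ and all large }t.\tag{2}$$

The foliation $\mathcal F^\chi=\mathcal F\vee W^\chi$ is obtained by applying $\mathcal F\mapsto\mathcal F^n$ successively, for the finitely many sign patterns of the exponents on $\{n:\chi(n)>0\}$. It is tangent to $T\mathcal F\cap\bigoplus_{\lambda\in\mathbb R_{>0}\chi}E_\lambda$ and has germ $[\mathcal F]_x\cap[W^\chi]_x$. Hence
$$(\mathcal F^a)^\chi=(\mathcal F^\chi)^a=\begin{cases}\mathcal F^\chi&\text{if }\chi(a)>0,\\ \text{points}&\text{if }\chi(a)\le0.\end{cases}\tag{3}$$

## 3. Entropy relative to a partition

In this section $f$ is any automorphism of a standard probability space. Write $\xi_j=f^{-j}\xi$ and $\xi_I=\bigvee_{j\in I}\xi_j$. Say that $\xi$ *generates* if $\xi_{[0,\infty)}$ is the partition into points.

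We use the chain rule, monotonicity, and two further facts from [R]:

- $H(\xi\mid\zeta)$ is the supremum of $H(R\mid\zeta)$ over finite $R\le\xi$.
- If $\zeta^i\nearrow\zeta$ and $H(\xi\mid\zeta^1)<\infty$, then $H(\xi\mid\zeta^i)\searrow H(\xi\mid\zeta)$. We call this martingale convergence.

Suppose that $R$ is finite and that $\xi$ refines $\zeta$ outside a set of measure at most $\delta\le\frac12$. Conditioning on that set and its complement gives
$$H(R\mid\xi)\le H(R\mid\zeta)+\delta\log\#R+H_2(\delta),\tag{4}$$
where $H_2(\delta)=-\delta\log\delta-(1-\delta)\log(1-\delta)$.

Say that $\xi$ and $\zeta$ are at *finite distance* if $H(\xi\mid\zeta)+H(\zeta\mid\xi)<\infty$. This is an equivalence relation. For such a pair, define the *index*
$$[\xi:\zeta]=H(\xi\mid\zeta)-H(\zeta\mid\xi).$$
It equals $H(\omega\mid\zeta)-H(\omega\mid\xi)$ for every common refinement $\omega$ at finite distance from them. Consequently $[\xi:\zeta]+[\zeta:\zeta']=[\xi:\zeta']$. Compare the information cocycle of [BS]. The definition of $\bar h$ is modelled on the unstable entropy of [HHW].

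**Lemma 2.**

(a) *If $\zeta\le\xi\vee Q$ with $Q$ countable, then $\bar h(f\mid\xi)\le\bar h(f\mid\zeta)$.*

(b) *If $\xi$ is increasing, then $H(\xi_1\mid\xi)\le\bar h(f\mid\xi)\le h_\mu(f)$.*

(c) *If $\xi$ generates and is at finite distance from $\xi_1$, then $\bar h(f\mid\xi)=[\xi_1:\xi]$.*

(d) *Let $\mathcal A$ be invariant, with factor transformation $\hat f$. If $\xi\le\mathcal A$, then $\bar h(f\mid\xi)=\bar h(\hat f\mid\xi)+\bar h(f\mid\mathcal A)$.*

*Proof.* (a) Merge a tail of $Q$ of measure at most $\delta$ to get a finite partition $Q'$. By (4),
$$H(R_{[0,N)}\mid\xi)\le H(Q')+H(R_{[0,N)}\mid\zeta)+\delta N\log\#R+\log2.$$
Divide by $N$, let $N\to\infty$, and then let $\delta\to0$.

(b) For finite $R\le\xi_1$ we have $R_{[0,j)}\vee\xi\le\xi_j$. So the chain rule gives $H(R_{[0,N)}\mid\xi)\ge NH(R\mid\xi)$. Take the supremum over $R$. The second inequality is clear.

(c) Put $\iota=[\xi_1:\xi]$, so that $[\xi_N:\xi]=N\iota$. For finite $R$,
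$$N\iota\le H(\xi_N\mid\xi)\le H(R_{[0,N)}\mid\xi)+NH(\xi_1\mid\xi\vee R).$$
The last entropy tends to $0$ as $R$ increases to the partition into points. Thus $\iota\le\bar h(f\mid\xi)$. Conversely, with $\omega=R_{[0,N)}\vee\xi_{[0,N]}$,
$$H(R_{[0,N)}\mid\xi)\le H(\omega\mid\xi)=N\iota+H(\omega\mid\xi_N)\le N\iota+\sum_{i=1}^NH(R\vee\xi\mid\xi_{[1,i]}).$$
The summands are finite and tend to $0$, because $\xi$ generates.

(d) For finite $R$ and finite $E\le\mathcal A$,
$$H((R\vee E)_{[0,N)}\mid\xi)=H(E_{[0,N)}\mid\xi)+H(R_{[0,N)}\mid E_{[0,N)}\vee\xi).$$
The last term lies between $H(R_{[0,N)}\mid\mathcal A)$ and $H(R_{[0,N)}\mid E_{[0,N)})$. Both bounds are subadditive in $N$, so their growth rates are infima over $N$. Exchanging infima shows that the second rate decreases to the first as $E\nearrow\mathcal A$. Divide by $N$, take upper limits, and then take suprema over $E$ and $R$. ∎

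## 4. Weak directions carry little entropy

**Proposition 3.** *Let $f=\alpha^n$, and let $b>0$ differ from every $\lambda(n)$. Let $\xi$ be subordinate to $W^{n,b}$. If $H(\eta_1\mid\eta)<\infty$, then*
$$\bar h(f\mid\eta)\le\bar h(f\mid\eta\vee\xi)+kb.$$

*Proof.* Apply Lemma 1 with $F=\{\pm n\}$ and $\epsilon$ small. Work on an invariant conull Borel set $X\subset\Lambda$ on which $\xi$ is the partition into fibres of a Borel map. All iterates of $f$ are continuous on $X$. We will use that a compact subset of $U_0$ can be cut into $O(s^{-k})$ Borel sets of diameter at most $s$, for $s\le1$.

**Step 1: a maximum principle.** Put $r_i=\rho_{f^ix}(f^iy)$. We claim that
$$r_0\le e^{-bj}\ \text{ and }\ r_1,\dots,r_j\le1\quad\Longrightarrow\quad r_i\le e^{-b(j-i)}\quad(0\le i\le j).\tag{5}$$
Suppose $0<i<j$ and $r_i>0$. Choose a component $\lambda$ that realizes the norm $r_i$. By (C2),
$$\begin{aligned}r_{i+1}&\ge(e^{\lambda(n)}-\epsilon)r_i>e^br_i&&\text{if }\lambda(n)>b,\\ r_{i-1}&\ge(e^{-\lambda(n)}-\epsilon)r_i>e^{-b}r_i&&\text{if }\lambda(n)<b.\end{aligned}$$
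So $e^{-bi}r_i$ has no positive interior maximum. This proves (5).

**Step 2: we may assume that $\eta(x)\subset\{\rho_x\le1\}$.** We use Mañé's return-time construction [M]. Take a compact set $K_0\subset X$ of positive measure on which $\ell\le\ell_0$, and put $Y=\bigcup_{i\in\mathbb Z}f^iK_0$.

It suffices to prove the proposition for the normalized restriction of $\mu$ to $Y$. Indeed, conditioning on $\{Y,Y^c\}$ then gives, for each finite $R$,
$$\limsup\tfrac1NH(R_{[0,N)}\mid\eta)\le\bar h(f\mid\eta\vee\xi)+kb+\mu(Y^c)\log\#R,$$
and we can let $\mu(K_0)\to1$. The rest of the proof needs only $f$-invariance of the measure, so assume $\mu(Y)=1$.

By (C2) there is $L>0$ such that $\rho_{fx}(fy)\le e^L\rho_x(y)$ whenever $\rho_x(y)\le1$. Cut the set of points of $K_0$ with first return time $i$ into $O(e^{kLi})$ pieces of diameter at most $e^{-Li}/\ell_0$. These pieces and $K_0^c$ form a partition $P'$. It has finite entropy because the return time is integrable.

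Let $P$ be the countable partition into the sets $f^jZ$, where $Z$ is a piece with return time $i$ and $0\le j<i$. By (C1) and the choice of $L$, we have $P(x)\subset\{\rho_x\le1\}$. Also $P_1\le P\vee P'_1$, so $H(P_1\mid P)<\infty$. Replace $\eta$ by $\eta\vee P$. This preserves the hypothesis, and by Lemma 2(a) it changes neither side of the conclusion.

**Step 3: a finite approximation of $\xi$.** Put $h=\bar h(f\mid\eta\vee\xi)$, which we may assume finite. Fix $\gamma>0$ and a finite partition $R$. After refining $R$, we have
$$H(\eta_1\mid\eta\vee R)<\gamma.$$
Choose $0<\delta<\frac14$ with $2\delta\log\#R+H_2(2\delta)<\gamma$.

The Cesàro averages of the numbers $H(R_p\mid R_{[0,p)}\vee\eta\vee\xi)$ have upper limit at most $h$. So these numbers are less than $h+\gamma$ for infinitely many $p$. Fix such a $p$, so large that
$$X_p=\{x\in X:V_{e^{-bp}}(x)\cap X\subset\xi(x)\}$$
has measure greater than $1-\delta$. This is possible because the sets $X_p$ increase to a conull set. They are coanalytic, hence measurable. By martingale convergence, there is a finite $E\le\xi$ with
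$$H(R_p\mid R_{[0,p)}\vee\eta\vee E)<h+\gamma.$$

Choose a compact set $K\subset X_p$ with $\mu(K)>1-\delta$ that meets each atom of $E$ in a compact set, and on which $\ell$ is bounded by some $\ell_1$. There is an integer $q$ such that, for $x,y\in K$,
$$\operatorname{dist}(f^{-i}x,f^{-i}y)\le e^{-b(p+i)}\ \ (0\le i\le q)\quad\Longrightarrow\quad E(x)=E(y).\tag{6}$$
To see this, note that the pairs in $K^2$ with $E(x)\ne E(y)$ form a compact set. Each inequality in (6) is a closed condition. By the definition of $X_p$, no such pair satisfies the inequalities for all $i\ge0$.

**Step 4: the count.** Given $N$, cut $K$ into $O(e^{kbN})$ sets of diameter at most $e^{-bN}/\ell_1$. Together with $K^c$ they form a partition $Q$ with $H(Q)\le kbN+O(1)$.

Let $p+q\le j<N$ and put $s=j-p$. Suppose that $x,y\in K\cap f^{-s}K$ lie in the same atom of $Q\vee\eta_{[0,j]}$. By (C1) and Step 2, they satisfy the hypothesis of (5). Hence $f^sx$ and $f^sy$ satisfy the hypothesis of (6).

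Thus $Q\vee\eta_{[0,j]}$ refines $E_s$ outside a set of measure at most $2\delta$. By (4) and invariance,
$$H(R_j\mid R_{[0,j)}\vee\eta_{[0,j]}\vee Q)\le H(R_j\mid R_{[s,j)}\vee\eta_s\vee E_s)+\gamma<h+2\gamma.$$
Also $H(\eta_{j+1}\mid\eta_j\vee R_j)<\gamma$. The chain rule now gives
$$\begin{aligned}H(R_{[0,N)}\mid\eta)&\le H(Q)+\sum_{j=0}^{N-1}H(R_j\vee\eta_{j+1}\mid R_{[0,j)}\vee\eta_{[0,j]}\vee Q)\\&\le N(kb+h+3\gamma)+O(1).\end{aligned}$$
Since $\gamma$ and the initial $R$ were arbitrary, the proposition follows. ∎

Taking $\eta$ trivial, $b>\max_\lambda\lambda(n)$ and $\xi$ the partition into points shows that $h_\mu(\alpha^n)<\infty$ for every $n$.

## 5. Subordinate partitions

The next construction follows Ledrappier–Strelcyn [LS] and Hu [Hu].

**Lemma 4.** *Let $\mathcal F,\mathcal G$ be foliations with $[\mathcal G]_x\subset[\mathcal F]_x$ a.e. Let $F\subset C(\mathcal G)$ be a finite set generating the group $\mathbb Z^d$. There is an almost invariant partition $\xi$ subordinate to $\mathcal G$ that*

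- *refines a partition subordinate to $\mathcal F$, and*
- *is increasing and generates for each $\alpha^n$, $n\in F$.*

Such sets $F$ exist whenever $C(\mathcal G)\ne\emptyset$, since an open cone contains $n,n+e_1,\dots,n+e_d$ for some $n\in\mathbb Z^d$.

*Proof.* Apply Lemma 1 to $\pm F$ and to both foliations, with $\epsilon$ small. By (C2) and (C3), there is $\theta\in(0,1)$ such that
$$\rho_{\alpha^{-n}x}(\alpha^{-n}y)\le\theta\rho_x(y)\qquad(n\in F,\ y\in\mathcal G_{\rm loc}(x)).$$
By connectedness, $\alpha^{-n}\mathcal G_{\rm loc}(x)\subset\mathcal G_{\rm loc}(\alpha^{-n}x)$, so this estimate can be iterated. Let $S\ni0$ be the semigroup generated by $F$, and let $w(m)$ be word length in $S$.

*A box of plaques.* Choose a compact set $K$ of positive measure on which $\ell\le\ell_0$ and the parametrized local discs of both foliations vary continuously. We may assume $K\subset B(x_0,r_0)$, where $r_0=1/(3\ell_0)$. Choose $r\in(r_0,2r_0)$ at which $r\mapsto\mu(B(x_0,r))$ is differentiable. Put
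$$B=B(x_0,r),\qquad\sigma(x)=|\operatorname{dist}(x,x_0)-r|.$$
Then $\mu\{\sigma\le s\}=O(s)$, and $\sum_{m\in S}\theta^{w(m)}<\infty$. By Borel–Cantelli, for a.e. $x$ there is $\delta(x)>0$ with
$$\sigma(\alpha^{-m}x)>\delta(x)\theta^{w(m)}\quad\text{for all }m\in S.$$

The $\mathcal F$-*plaque* of $z\in K$ is its component in $\mathcal F(z)\cap B$. By (C1), it is a component of $\mathcal F_{\rm loc}(z)\cap B$, and so it is closed in $B$. Let $\pi^{\mathcal F}$ be the partition into these plaques and the complement of their union.

This partition is measurable. Indeed, the union of the plaques meeting a given open set is $\sigma$-compact, and countably many such unions separate the plaques. A connected subset of a leaf in $U_0$ on which $\sigma>0$ lies in a single atom of $\pi^{\mathcal F}$. Define $\pi^{\mathcal G}$ in the same way, and put
$$\xi=\bigvee_{m\in S}\alpha^m(\pi^{\mathcal F}\vee\pi^{\mathcal G}).$$
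It is increasing for every element of $S$.

*Subordination.* The set $\bigcup_{m\in S}\alpha^mK$ is mapped into itself by $S$. It is therefore invariant mod $0$ under $\mathbb Z^d$, and so conull. Enumerate $S$ as $m_0=0,m_1,\dots$, and let $i(x)$ be the first $i$ for which $\alpha^{-m_i}x$ lies in an $\mathcal F$-plaque. The sets
$$\mathcal F(x)\cap\bigcap_{j\le i(x)}(\alpha^{m_j}\pi^{\mathcal F})(x)$$
form a partition. On an invariant conull set, the intersection with $\mathcal F(x)$ is redundant. So this partition is measurable and coarser than $\xi$ mod $0$. Its atom at a.e. $x$ is a finite intersection of leaf neighbourhoods of $x$, and is precompact for $x\in K$. It is thus subordinate to $\mathcal F$.

In the same way, $\xi$ refines a partition subordinate to $\mathcal G$. Take a connected neighbourhood $D$ of $x$ in $\mathcal G_{\rm loc}(x)$ contained in $\mathcal F_{\rm loc}(x)\cap\{\rho_x\le\delta(x)\}$. For $m\in S$, the set $\alpha^{-m}D$ is connected in both leaves and lies within $\delta(x)\theta^{w(m)}$ of $\alpha^{-m}x$. Hence $\sigma>0$ on it. This gives $D\subset\xi(x)$, so $\xi$ is subordinate to $\mathcal G$ mod $0$.

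*Generation.* Let $f=\alpha^n$ with $n\in F$, and put $\omega=\xi_{[0,\infty)}$. Almost every $x\in K$ has $f^Nx\in K$ for infinitely many $N>0$. For such $N$, any $y\in\omega(x)$ satisfies $f^Ny\in\mathcal G_{\rm loc}(f^Nx)$, and so $\rho_x(y)\le\theta^N$. Thus $\omega$ is the partition into points on $K$. Since $\alpha^m\omega\le\omega$ for $m\in S$, the same holds on each $\alpha^mK$, and hence almost everywhere.

*Almost invariance.* By Lemma 2(b) and finiteness of entropy, $\alpha^n\xi$ is at finite distance from $\xi$ for $n\in F$. The $n$ with this property form a group. ∎

**Lemma 5.** *Let $\xi,\zeta,\zeta'$ be subordinate to $\mathcal G,\mathcal F,\mathcal F'$, where $[\mathcal G]_x=[\mathcal F]_x\cap[\mathcal F']_x$ a.e. Then for all $f$ and $\eta$,*
$$\bar h(f\mid\xi\vee\eta)=\bar h(f\mid\zeta\vee\zeta'\vee\eta).$$

*Proof.* Discard a null set. Give each atom of $\zeta\vee\zeta'$ the second countable topology generated by the two leaf topologies. Each of its points $y$ has a neighbourhood contained in $\xi(y)$. So the atom meets only countably many atoms of $\xi$.

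Number these intersections by decreasing conditional measure, breaking ties with a real function that defines $\xi$. This gives a countable $Q$ with $\xi\le\zeta\vee\zeta'\vee Q$. The same argument in the leaves of $\mathcal G$ gives $\zeta\vee\zeta'\le\xi\vee Q'$ with $Q'$ countable. Apply Lemma 2(a). ∎

Taking $\mathcal F=\mathcal F'$ and $\zeta=\zeta'$ shows that $\bar h(f\mid\mathcal G\vee\eta)$ is well defined and depends only on the germs of $\mathcal G$. It vanishes if $\dim\mathcal G=0$.

Letting $b\to0$ in Proposition 3 gives
$$\bar h(\alpha^n\mid\eta)=\bar h(\alpha^n\mid W^n\vee\eta)\quad\text{whenever }H(\alpha^{-n}\eta\mid\eta)<\infty.\tag{7}$$
We can now compute the entropy (1). For every foliation $\mathcal F$ and every invariant $\eta$,
$$h_\mu(\alpha^n\mid\mathcal F\vee\eta)=\bar h(\alpha^n\mid\mathcal F^n\vee\eta).\tag{8}$$

To prove this, put $f=\alpha^n$ and let $\omega\ge\zeta\vee\eta$ be as in (1). Lemma 2(b), equation (7) and Lemma 5 give
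$$H(\omega_1\mid\omega)\le\bar h(f\mid\omega)=\bar h(f\mid W^n\vee\omega)\le\bar h(f\mid W^n\vee\zeta\vee\eta)=\bar h(f\mid\mathcal F^n\vee\eta).$$
Conversely, take $\xi$ from Lemma 4 with $\mathcal G=\mathcal F^n$ and $n\in F$. Then $\omega=\xi\vee\eta$ is admissible in (1), and it attains this bound by Lemma 2(c).

## 6. Proofs of the theorems

**Proposition 6.** *Fix an almost invariant partition $\eta$. For every foliation $\mathcal G$ with $C(\mathcal G)\ne\emptyset$, there is a linear functional $L_{\mathcal G}$ on $\mathbb R^d$ such that*

(a) *$\bar h(\alpha^n\mid\mathcal G\vee\eta)=L_{\mathcal G}(n)$ for $n\in C(\mathcal G)\cap\mathbb Z^d$;*

(b) *$L_{\mathcal G}(a)=L_{\mathcal G^a}(a)$ for $a\in\overline{C(\mathcal G)}$;*

(c) *$L_{\mathcal G}=\sum_\chi L_{\mathcal G^\chi}$.*

*Proof.* (a) Take $F$ and $\xi$ as in Lemma 4, with $\mathcal F=\mathcal G$. The partition $\omega=\xi\vee\eta$ is almost invariant, so $n\mapsto[\alpha^{-n}\omega:\omega]$ is additive on $\mathbb Z^d$. By Lemma 2(c), it equals $\bar h(\alpha^n\mid\mathcal G\vee\eta)$ on $F$. Since $F$ generates the group, enlarging $F$ does not change this functional. We can enlarge $F$ to contain any given lattice point of $C(\mathcal G)$.

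(b) Choose lattice points $n_t\in C(\mathcal G)$ with $n_t=ta+O(1)$. For example, round $ta+a_0$ for a fixed $a_0$ deep inside the cone. By (2), $W^{n_t,b}=W^a$ for a fixed $b$ and all large $t$. Apply Proposition 3 with $\omega$ in place of $\eta$, and use Lemma 5. This gives
$$0\le L_{\mathcal G}(n_t)-L_{\mathcal G^a}(n_t)\le kb.$$
Divide by $t$ and let $t\to\infty$.

(c) We use induction on $\dim\mathcal G$. In dimension zero both sides vanish. If $C(\mathcal G)$ is a half-space $\{\chi>0\}$, then every exponent of $\mathcal G$ is a positive multiple of $\chi$. So $\mathcal G^\chi=\mathcal G$, and the other terms vanish.

In the remaining case, the open convex cone $C(\mathcal G)$ is neither $\mathbb R^d$ nor a half-space, so its boundary spans $\mathbb R^d$. At a boundary point $a$ some exponent of $\mathcal G$ vanishes, and hence $\dim\mathcal G^a<\dim\mathcal G$. By (b), the induction hypothesis, (3), and (b) again,
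$$L_{\mathcal G}(a)=L_{\mathcal G^a}(a)=\sum_\chi L_{(\mathcal G^a)^\chi}(a)=\sum_\chi L_{(\mathcal G^\chi)^a}(a)=\sum_\chi L_{\mathcal G^\chi}(a).$$
Two linear functionals that agree on a spanning set are equal. ∎

**Proof of Theorems A and C.** Apply Proposition 6 to $\mathcal G=\mathcal F^n$, whose cone contains $n$. By (3),
$$\bar h(\alpha^n\mid\mathcal F^n\vee\eta)=\sum_{\chi(n)>0}\bar h(\alpha^n\mid\mathcal F^\chi\vee\eta)=\sum_{\chi(n)>0}L_{\mathcal F^\chi}(n).$$
For invariant $\eta$, equations (8) and (3) turn this into the first formula of Theorem A.

Now take $\mathcal F=\{M\}$ and $\eta$ almost invariant. By (7), the left side is $\bar h(\alpha^n\mid\eta)$. The functional $L_{W^\chi}$ is nonnegative on the half-space $\{\chi>0\}$, so it equals $c_\chi(\eta)\chi$ for some $c_\chi(\eta)\ge0$. This proves Theorem C. Taking $\eta$ trivial and using (8) gives the second formula of Theorem A. ∎

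**Proof of Theorem B.** As in [BRHW], we condition on a coarse Lyapunov foliation of the factor. Regard partitions of $\hat M$ as partitions of $M$ coarser than $\mathcal A$. Write $c_\chi$ and $\hat c_\chi$ for the coefficients of the trivial partition in Theorem C, for $\alpha$ and $\hat\alpha$ respectively. Refining $\eta$ cannot increase $c_\chi(\eta)$.

Fix $\chi$, and let $\xi$ be an almost invariant partition subordinate to $\hat W^\chi$. For $\chi'\ne\chi$, the foliation $(\hat W^\chi)^{\chi'}$ has dimension zero. So Theorem C and Lemma 5, applied in the factor, give $\bar h(\hat\alpha^n\mid\xi)=\hat c_\chi\chi(n)^+$ for all $n$.

The partition $\xi$ is also almost invariant on $M$. By Lemma 2(d) and Theorem C,
$$\sum_{\chi'}\big(c_{\chi'}(\xi)-c_{\chi'}(\mathcal A)\big)\chi'(n)^+=\hat c_\chi\,\chi(n)^+\qquad(n\in\mathbb Z^d).$$
The coefficients on the left are nonnegative, because $\xi\le\mathcal A$. For each $\chi'\ne\chi$ there is an $n$ with $\chi(n)<0<\chi'(n)$, so the coefficient of $\chi'$ is zero. Therefore
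$$c_\chi\ge c_\chi(\xi)=\hat c_\chi+c_\chi(\mathcal A)\quad\text{for every }\chi.$$

On the other hand, Lemma 2(d) for the trivial partition gives
$$\sum_\chi\big(c_\chi-\hat c_\chi-c_\chi(\mathcal A)\big)\chi(n)^+=0\qquad(n\in\mathbb Z^d).$$
All the terms are nonnegative, so $c_\chi=\hat c_\chi+c_\chi(\mathcal A)$ for every $\chi$. Multiplying by $\chi(n)>0$ and applying (8) proves the formula. If $\hat c_\chi>0$, then $c_\chi>0$, so $W^\chi$ has positive dimension and $\chi$ is a coarse exponent of $\alpha$. ∎
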